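# Sharp limits on the localization of kinetic energy in non-Gaussian wave packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian wave packet can carry about 90% of its kinetic energy in its front half. We determine how much further other packets can go, in terms of the Schrödinger–Robertson uncertainty product $U\hbar$. This product is conserved for the free particle, uniform acceleration, the harmonic oscillator and the inverted oscillator. For symmetric packets we find the optimum at every $U$. Above $U\approx0.511$ it is $\frac12+\frac12\sqrt{1-\Theta_0^2/4U^2}$, where $\Theta_0$ is the de Gennes constant, and a single-peaked packet attains it, giving 97.8% at $U=1$. For arbitrary packets we prove that the back fraction is at least $\Lambda^3/(U^2+19)^4$, where $\Lambda^3\approx16.09$ is fixed by the first zero of the Airy function. Both the power of $U$ and the constant $\Lambda^3$ are optimal in each of the four systems.

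## I. Introduction

Gaussian wave packets have linked quantum and classical motion since the work of Schrödinger, Kennard and Darwin [1]. As such a packet spreads, its fast components move ahead, and the wave function oscillates more rapidly in front than behind. Robinett and Bassett [2] measured this effect with the quantities

$$
{\cal T}(x,t)=\frac{\hbar^2}{2m}\left|\frac{\partial\psi}{\partial x}\right|^2,\qquad
R^{(+)}=\frac{1}{\langle\hat T\rangle_t}\int_{\langle x\rangle_t}^{\infty}{\cal T}\,dx,\qquad R^{(-)}=1-R^{(+)} .
\tag{1}
$$

For Gaussian solutions in four model systems, the largest value they found was

$$
R^{(+)}=\frac12+\frac1{\sqrt{2\pi}}\approx0.899,
\tag{2}
$$

and they asked whether other packets could exceed it. Squeezed Gaussians give the same limit [3]. The spreading of general packets is well understood [4], but we know of no work on the optimal value of $R^{(+)}$ outside the Gaussian family.

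Merely exceeding Eqn. (2) is not hard. A free packet with two narrow momentum peaks, one of them at $p=0$, separates into a lump at rest and a moving lump. However, such a state occupies a very large region of phase space. The sharper question is how much localization a *given* uncertainty allows. We measure uncertainty by

$$
U=\frac1\hbar\sqrt{(\Delta x)^2(\Delta p)^2-C^2},\qquad
C=\tfrac12\langle\hat x\hat p+\hat p\hat x\rangle-\langle x\rangle\langle p\rangle .
\tag{3}
$$

The Schrödinger–Robertson relation [5] states that $U\ge1/2$, with equality only for Gaussians.

In Sec. II we derive an identity connecting $U$ with $R^{(\pm)}$. In Sec. III we solve the problem for symmetric packets at every $U$, and in Sec. IV we obtain a sharp eighth-power law for arbitrary packets. Sec. V carries these results over to the four systems of Ref. [2]. One auxiliary inequality is proved in the Appendix.

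## II. Kinetic energy and the uncertainty product

Until Sec. V we work at one instant, with any normalized $\psi$ having finite $\Delta x$ and $\Delta p$. We set $\hbar=1$, put the origin at $\langle x\rangle$, and write

$$
\sigma=\Delta x,\qquad r=|\psi|,\qquad I^{(\pm)}=\int_{\pm x>0}(r')^2dx,\qquad I=I^{(+)}+I^{(-)} .
$$

Each half-line carries some probability, so $0<R^{(\pm)}<1$.

The separation of kinetic energy into amplitude and flow parts is familiar [6]. We use it in the form of the diamagnetic inequality [7]: for any real function $g(x)$,

$$
|\psi'-ig\psi|\ge|r'|\quad\text{almost everywhere.}
\tag{4}
$$

Taking for $g$ the linear function $\ell(x)=\langle p\rangle+Cx/\sigma^2$ and expanding the square gives

$$
\frac{U^2}{\sigma^2}=\int|\psi'-i\ell\psi|^2dx\ \ge\ I .
\tag{5}
$$

To distinguish front from back, let $\eta\in(0,1)$ be the fraction of $\int\ell^2r^2dx$ that comes from $x<0$. (If $\ell\equiv0$, we define $\eta$ using the function $1$ instead.) Let

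$$
w(x)=\frac{\eta}{R^{(-)}}\quad(x<0),\qquad w(x)=\frac{1-\eta}{R^{(+)}}\quad(x>0).
$$

This weight satisfies both $\int w|\psi'|^2=\int|\psi'|^2$ and $\int\ell^2r^2/w=\int\ell^2r^2$. Since the cross terms agree, we have the identity

$$
\int|\psi'-i\ell\psi|^2dx=\int w\left|\psi'-i\frac{\ell}{w}\psi\right|^2dx .
$$

Applying Eqn. (4) on the right, we find

$$
\frac{U^2}{\sigma^2}\ \ge\ \eta\,\frac{I^{(-)}}{R^{(-)}}+(1-\eta)\,\frac{I^{(+)}}{R^{(+)}} .
\tag{6}
$$

We also need some standard facts from the theory of surface superconductivity [8]. Let $\mu(\xi)$ be the minimum of

$$
\int_0^\infty\left[(u')^2+(x-\xi)^2u^2\right]dx
$$

over normalized $u$, with no condition imposed at $x=0$. The positive minimizer $u_\xi$ is a parabolic cylinder function with $u_\xi'(0)=0$, and it depends smoothly on $\xi$. The function $\mu$ decreases up to a unique minimum at $\xi_0$, whose value is the de Gennes constant [8, 9],

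$$
\Theta_0=\mu(\xi_0)=\xi_0^2=0.590106\ldots
$$

The density $u_{\xi_0}^2$ has mean $\xi_0$ and variance $\Theta_0/2$, and $\int_0^\infty(u_{\xi_0}')^2dx=\Theta_0/2$.

By rescaling $x$, any normalized $u$ on the half-line whose density has variance $V$ obeys $\int(u')^2+\omega^2V\ge\Theta_0\omega$ for all $\omega>0$. The best choice of $\omega$ gives

$$
V\int_0^\infty(u')^2dx\ \ge\ \frac{\Theta_0^2}{4}.
\tag{7}
$$

## III. Symmetric wave packets

We call a packet *symmetric* if $\psi=e^{ip_0x}f(x)$, where the complex function $f$ is even or odd. All Gaussians are of this form. The current ${\rm Im}(f^*f')$ is then odd, so

$$
R^{(\pm)}=\frac12\pm\frac{p_0\,j}{p_0^2+(\Delta p)^2},\qquad j=\int{\rm sgn}(x)\,{\rm Im}(f^*f')\,dx .
$$

It follows that

$$
4R^{(+)}R^{(-)}\ge1-\frac{j^2}{(\Delta p)^2},
\tag{8}
$$

with equality when $p_0=\Delta p$, the same condition as in Ref. [2].

Let $a=\langle|x|\rangle$. In the real inner product ${\rm Re}\langle\cdot|\cdot\rangle$, the vectors $\hat pf$, ${\rm sgn}(x)f$ and $xf$ have the Gram matrix

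$$
G=\begin{pmatrix}(\Delta p)^2&j&C\\ j&1&a\\ C&a&\sigma^2\end{pmatrix}.
$$

Its determinant is $\sigma^2-a^2$ times the squared distance from $\hat pf$ to the real span of the other two vectors. By Eqn. (4), that squared distance is at least $I$. Direct expansion also gives

$$
(\Delta p)^2\det G=\left[(\Delta p)^2-j^2\right]U^2-\left[a(\Delta p)^2-jC\right]^2 .
$$

We combine these two facts with Eqn. (8), and then apply Eqn. (7) to $u=\sqrt2\,r$, whose density has variance $\sigma^2-a^2$. This yields

$$
4R^{(+)}R^{(-)}U^2\ \ge\ (\sigma^2-a^2)I\ \ge\ \frac{\Theta_0^2}{4}.
\tag{9}
$$

Every symmetric packet therefore satisfies

$$
\boxed{\,R^{(+)}\le\frac12+\frac12\sqrt{1-\frac{\Theta_0^2}{4U^2}}\,}
\tag{10}
$$

To reach this limit, take any $k>0$ and consider

$$
\psi(x)=\frac{u_{\xi_0}(|x|)}{\sqrt2}\,
\exp\left[i\left(p_0x+\frac{\xi_0|x|}{k}+\frac{kx^2}{2}\right)\right],\qquad p_0=\Delta p .
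\tag{11}
$$

Here $a=\xi_0$, $\sigma^2=3\Theta_0/2$ and $I=\Theta_0/2$, so that

$$
j=\xi_0\left(k+\frac1k\right),\qquad C=\Theta_0\left(\frac{3k}2+\frac1k\right),\qquad
(\Delta p)^2=\left(k+\frac1k\right)C .
$$

These values give

$$
U^2=\frac{\Theta_0^2}{4}\left(3+\frac2{k^2}\right),\qquad
4R^{(+)}R^{(-)}=\left(3+\frac2{k^2}\right)^{-1}.
$$

Thus **Eqn. (10) is attained for every $U>U_*=\sqrt3\,\Theta_0/2\approx0.511$.**

The packet in Eqn. (11) has only one peak. Its profile obeys $u''=x(x-2\xi_0)u$ with $u'(0)=0$. It is therefore concave and decreasing up to $2\xi_0$, and convex and decaying afterwards.

The narrow range $1/2<U\le U_*$ remains. Dilations change neither $U$ nor $R^{(\pm)}$, so we scale all profiles to have $I=1$. Eqn. (5) then reads $\sigma\le U$. For $0\le\xi\le\xi_0$, let $a(\xi)$ and $\sigma(\xi)^2$ be the first two moments of the rescaled $u_\xi^2$, and let $c(\xi)$ be the rescaled position of the point $\xi$. The minimizing property of $u_\xi$ says that every profile obeys

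$$
\sigma^2\ \ge\ \sigma(\xi)^2+2c(\xi)\,[a-a(\xi)] .
\tag{12}
$$

Since $\mu'(\xi)=-2\int(x-\xi)u_\xi^2\,dx\le0$, we have $0\le c(\xi)\le a(\xi)$.

Now $\sigma(0)=1/2$ and $\sigma(\xi_0)=U_*$, so there is a $\zeta\in(0,\xi_0]$ with $\sigma(\zeta)=U$. Eqn. (12) then forces $a\le a(\zeta)$. Let $\varphi(a)$ be the maximum of the right side of Eqn. (12) over $0\le\xi\le\zeta$. This function is convex and is constant for $a\le a(0)$. At $a=a(\xi)$ it equals $\sigma(\xi)^2$ and has a supporting line of slope $2c(\xi)\le2a$. These points cover $[a(0),a(\zeta)]$, so $\varphi(a)-a^2$ is non-increasing on $[0,a(\zeta)]$.

Hence $\sigma^2-a^2\ge\sigma(\zeta)^2-a(\zeta)^2$, and the first inequality in Eqn. (9) gives

$$
R^{(+)}\le\frac12+\frac{a(\zeta)}{2\sigma(\zeta)},\qquad U=\sigma(\zeta).
\tag{13}
$$

This value is approached at fixed $U$ by $f\propto u_\zeta(|x|)e^{ikx^2/2}$ as $k\to\infty$, because then $j=ka$, $(\Delta p)^2=I+k^2\sigma^2$ and $U^2=\sigma^2I$. At $\zeta=0$ the profile is Gaussian and Eqn. (13) reduces to Eqn. (2). The 90% result is thus the endpoint of the complete optimal curve:

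| $U$ | 0.5 | $U_*$ | 0.6 | 1 | 1.5 | 2 |
|---|---|---|---|---|---|---|
| $\sup R^{(+)}$ | 0.899 | 0.908 | 0.935 | 0.978 | 0.990 | 0.995 |

## IV. General wave packets

For symmetric packets the smallest back fraction falls off as $\Theta_0^2/16U^2$. Without symmetry it can fall much faster. The relevant constant is

$$
\Lambda=\frac{16A^3}{81}=2.5248\ldots,
$$

where $-A=-2.338107\ldots$ is the first zero of the Airy function ${\rm Ai}$.

### A. A bound for every packet

We describe the back half by its moments

$$
n=\int_{x<0}r^2dx,\qquad M=\int_{x<0}|x|\,r^2dx,\qquad S=\int_{x<0}x^2r^2dx .
$$

Since $\langle x\rangle=0$, the front half also has first moment $M$.

The functions $1$ and $x/\sigma$ are orthonormal for the weight $r^2$. In this basis, $\eta$ is a Rayleigh quotient of

$$
\begin{pmatrix}n&-M/\sigma\\-M/\sigma&S/\sigma^2\end{pmatrix}.
$$

Both eigenvalues lie in $(0,1)$, so the determinant $\epsilon=(nS-M^2)/\sigma^2$ satisfies $0<\epsilon\le\eta$. Clearly $\epsilon\le n$ as well.

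We add $\epsilon/\eta$ times Eqn. (6) to $1-\epsilon/\eta$ times the inequality $U^2/\sigma^2\ge I^{(+)}$. Using $R^{(+)}\le1$, this gives $U^2/\sigma^2\ge\epsilon I^{(-)}/R^{(-)}+(1-\epsilon)I^{(+)}$. Since $\sigma^2\ge S$,

$$
U^2\ \ge\ \frac{(nS-M^2)\,I^{(-)}}{R^{(-)}}+(1-n)\,S\,I^{(+)} .
\tag{14}
$$

We now estimate the two halves separately.

For the back half, define $h(s)=(\sqrt M/n)\,r(-Ms/n)$ on $s>0$. The density $h^2$ is normalized, with mean $1$ and variance $\kappa=nS/M^2-1$. Let

$$
y^2=4\kappa\int_0^\infty(h')^2ds=\frac{4(nS-M^2)I^{(-)}}{n^3},\qquad b=h(0)^2=\frac{M\,r(0)^2}{n^2},
$$

with $y>0$. These quantities obey

$$
y\ge\Theta_0,\qquad b\le1+y,\qquad y^2(1+\kappa)^3\ge1 .
\tag{15}
$$

The first inequality is Eqn. (7), and the other two are proved in the Appendix. Eqn. (14) becomes

$$
U^2\ \ge\ \frac{n^3y^2}{4R^{(-)}}+(1+\kappa)\,\frac{(1-n)M^2I^{(+)}}{n}.
\tag{16}
$$

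For the front half we use the ground-state energy of a linear potential with a hard wall. If $g(-\delta)=0$ and $\omega>0$, then

$$
\int_{-\delta}^\infty\left[(g')^2+\omega^3(x+\delta)g^2\right]dx\ \ge\ A\omega^2\int_{-\delta}^\infty g^2dx .
$$

We take $g=r$ for $x>0$ and $g=r(0)(1+x/\delta)$ on $[-\delta,0]$, which gives

$$
I^{(+)}+\frac{r(0)^2}{\delta}+\omega^3\left[M+(1-n)\delta+\frac{r(0)^2\delta^2}{4}\right]
\ge A\omega^2\left[1-n+\frac{r(0)^2\delta}{3}\right].
$$

When $\omega\delta\le A$, the last terms in the two brackets can be dropped together. The choice $\delta^2=r(0)^2/[\omega^3(1-n)]$ then yields

$$
I^{(+)}\ge\omega^2(1-n)(A-2\omega\delta)-\omega^3M .
$$

This also holds when $\omega\delta>A$, since its right side is then negative, and when $r(0)=0$, since no extension is then needed. Setting $\omega=2A(1-n)/3M$, we obtain

$$
M^2I^{(+)}\ge\frac{3\Lambda}4(1-n)^3-n(1-n)^2\sqrt{6\Lambda b}\,.
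$$

With $(1-n)^4\ge1-4n$ and $b\le1+y$, it follows that

$$
\frac{(1-n)M^2I^{(+)}}{n}\ \ge\ \frac{3\Lambda}{4n}-3\Lambda-\sqrt{6\Lambda(1+y)}\,.
\tag{17}
$$

By Eqn. (15), $1+\kappa\ge K\equiv\max(1,y^{-2/3})$. We first replace $1+\kappa$ by $K$ in Eqn. (16) and then insert Eqn. (17). The inequality $\frac14X+\frac34Y\ge X^{1/4}Y^{3/4}$, with $X=n^3y^2/R^{(-)}$ and $Y=K\Lambda/n$, eliminates $n$ and leaves

$$
U^2\ \ge\ (y^2K^3)^{1/4}Z-K\left[3\Lambda+\sqrt{6\Lambda(1+y)}\right],\qquad Z=\left(\frac{\Lambda^3}{R^{(-)}}\right)^{1/4}.
$$

Note that $3\Lambda+\sqrt{12\Lambda}<13.1$. There are two cases.

* If $y\le1$, then $y^2K^3=1$ and $K\le\Theta_0^{-2/3}<1.43$. Hence $U^2\ge Z-19$.
* If $y>1$, then $K=1$ and $U^2\ge\sqrt y\,(Z-\sqrt{12\Lambda})-3\Lambda$. Either $Z<\sqrt{12\Lambda}<19$, or this gives $U^2\ge Z-13.1$.

In every case $Z\le U^2+19$. We conclude that **every wave packet satisfies**

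$$
\boxed{\,R^{(-)}\ \ge\ \frac{\Lambda^3}{(U^2+19)^4},\qquad \Lambda^3=\left(\frac23\right)^{12}A^9\approx16.09\,}
\tag{18}
$$

### B. Packets that approach the bound

Let $n$ be small, and put $L=1/n$, $\gamma^2=n/\Lambda$ and $\omega=2A(1-n)/3$. Define

$$
r(x)=\begin{cases}
N_+\,{\rm Ai}(\omega x-A),&x\ge0,\\[2pt]
N_-\left[e^{-(x+L)^2/4\gamma^2}-e^{-L^2/4\gamma^2}\right],&-2L\le x\le0,\\[2pt]
0,&x\le-2L,
\end{cases}
\tag{19}
$$

with $N_\pm$ chosen to give probability $1-n$ in front and $n$ behind. This function is continuous.

By the virial theorem, the Airy part has first moment $2A(1-n)/3\omega=1$, and $I^{(+)}=(1-n)A\omega^2/3=\frac34\Lambda(1-n)^3$. The back part has first moment $-nL=-1$, so $\langle x\rangle=0$. Up to errors exponentially small in $n^{-3}$, it also has

$$
I^{(-)}=\frac{n}{4\gamma^2}=\frac\Lambda4,\qquad\int_{x<0}(x+L)^2r^2dx=\frac{n^2}{\Lambda}.
$$

Thus $I=\Lambda+O(n)$ and $\sigma^2=1/n+O(1)$.

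Now take $\psi=r\,e^{ik(x+L)^2/2}$ with $k\ge n^{-2}$. Its phase gradient is linear, so Eqn. (5) is an equality, and

$$
U^2=\frac\Lambda n+O(1),\qquad
R^{(-)}=\frac{I^{(-)}+k^2\int_{x<0}(x+L)^2r^2dx}{I+k^2(L^2+\sigma^2)}=\frac{n^4}{\Lambda}\,[1+O(n)] .
\tag{20}
$$

As $n$ varies, $U$ takes every sufficiently large value. Eliminating $n$ and comparing with Eqn. (18), we find that the infimum over all packets with a given $U$ is

$$
\boxed{\,\inf R^{(-)}=\frac{\Lambda^3}{U^8}\left[1+O(U^{-2})\right]\qquad(U\to\infty)\,}
\tag{21}
$$

In these states a faint lump, nearly at rest, lies far behind the main one. It holds the mean position at the rear edge of the main lump while contributing almost none of the kinetic energy.

## V. Wave packets in the four model systems

For the free particle and for uniform acceleration, the Heisenberg operators $\delta\hat x=\hat x-\langle x\rangle_t$ and $\delta\hat p=\hat p-\langle p\rangle_t$ evolve by the first matrix below. For an oscillator of frequency $\Omega$ they evolve by the second:

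$$
\begin{pmatrix}1&t/m\\0&1\end{pmatrix},\qquad
\begin{pmatrix}\cos\Omega t&\sin\Omega t/m\Omega\\-m\Omega\sin\Omega t&\cos\Omega t\end{pmatrix}.
$$

The inverted oscillator follows from $\Omega\to i\tilde\Omega$.

Each matrix has unit determinant, which gives the well-known conservation of $U$ [5]. Each also commutes with the reflection $(\delta\hat x,\delta\hat p)\to(-\delta\hat x,-\delta\hat p)$, so a symmetric packet stays symmetric. The bounds in Eqns. (10), (13) and (18) therefore hold *at all times*, with $U$ taken from the initial state. Since $U\hbar\le\Delta x_0\Delta p_0$, Eqns. (10) and (18) remain true with $U$ replaced by $\Delta x_0\Delta p_0/\hbar$.

Conversely, the packets used in Eqns. (11), (13) and (20) can be evolved backwards in any of the four systems. They all have $C>0$, and $C$ always vanishes at some earlier time:

* For the free and accelerated particles, $C$ grows at the constant rate $(\Delta p)^2/m$.
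* For the oscillator, $C$ is a sinusoid with zero mean.
* For the inverted oscillator, $4m\tilde\Omega C=V_+e^{2\tilde\Omega t}-V_-e^{-2\tilde\Omega t}$, where $V_\pm>0$ are the variances of $\hat p\pm m\tilde\Omega\hat x$ at $t=0$.

Each of these packets thus develops from an uncorrelated initial state with $\Delta x_0\Delta p_0=U\hbar$. Eqns. (10), (13) and (21) are sharp, in their stated ranges, in each system separately.

For a free particle the localization in Eqn. (21) can also be permanent. With $\hbar=1$, take the initial momentum wave function $\phi_0(p)=r(p-L)$, with $r$ from Eqn. (19), so that $U^2=\sigma^2I$. For any freely evolving square-integrable state, the probability density of $mx/t$ converges in $L^1$ to the momentum density [10]. Applying this to $\hat p\psi$ gives

$$
R^{(-)}(t\to\infty)=\frac{\int_{p<L}p^2|\phi_0|^2dp}{L^2+\sigma^2}=\frac{\Lambda^3}{U^8}\left[1+O(U^{-2})\right].
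$$

## VI. Conclusions and discussion

The question posed in Ref. [2] has a positive and quantitative answer. Fractions arbitrarily close to 100% can be placed in the front half of a packet in each of the four systems, although 100% itself is impossible. The value 90% is the limit at minimum uncertainty. For symmetric packets we have found the optimum at every uncertainty, and a single-peaked packet already reaches 99% with $\Delta x_0\Delta p_0=1.5\hbar$. For arbitrary packets the smallest back fraction behaves as $16.09\,U^{-8}$.

We have not found the exact unrestricted optimum at moderate $U$, and the additive constant 19 in Eqn. (18) is not optimized. Our results also refer specifically to the positive density in Eqn. (1). Other definitions of local energy [11] lead to different extremal problems.

## Appendix: Inequalities on the half-line

Let $h$ be real on $s>0$, with $h^2$ normalized, of mean $1$ and variance $\kappa$. Write $J=\int(h')^2$, $y^2=4\kappa J$ and $b=h(0)^2$.

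The functions $h$ and $(s-1)h/\sqrt\kappa$ are orthonormal. Integration by parts gives $\int h'h=-b/2$ and $\int(s-1)h'h=(b-1)/2$. Bessel's inequality for $h'$ is therefore

$$
y^2\ge(1-b)^2+\kappa b^2,
\tag{A1}
$$

which implies $b\le1+y$. It remains to show that $\Phi\equiv y^2(1+\kappa)^3\ge1$. We treat three ranges of $\kappa$.

**(i) $\kappa\ge0.43$.** Eqn. (7) gives $\Phi\ge(0.59)^2(1.43)^3>1$.

**(ii) $1/3\le\kappa\le0.43$.** We first prove that $\mu(1.26)\ge0.7$. Put $\xi=1.26$, $\nu=0.15$ and

$$
H(s)=\int_0^\infty v^{\nu-1}e^{-v^2-2v(s-\xi)}dv>0 .
$$

Integration by parts gives $H''-2(s-\xi)H'=2\nu H$. Hence $F=s-\xi-H'/H$ satisfies $F'-F^2=0.7-(s-\xi)^2$. Expanding $\int(u'+Fu)^2\ge0$ for normalized $u$, we get

$$
\int_0^\infty\left[(u')^2+(s-\xi)^2u^2\right]ds\ge0.7+F(0)\,u(0)^2 .
$$

It suffices to show that $F(0)\ge0$. Expanding $e^{2\xi v}$ in its power series gives

$$
F(0)H(0)=\sum_{N=0}^\infty\frac{(2\xi)^N}{N!}\,\frac{2\nu+N-2}{4}\,\Gamma\!\left(\frac{\nu+N-1}{2}\right).
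$$

The only negative term is $N=1$, which equals $-5.88\,\Gamma(1.075)$. The first few positive terms, rounded down, are:

| $N$ | unit | terms | sum |
|---|---|---|---|
| 0, 2, 4, 6, 8, 10 | $\Gamma(0.575)$ | 1, 0.238, 0.555, 0.346, 0.148, 0.049 | 2.336 |
| 3, 5, 7, 9, 11 | $\Gamma(1.075)$ | 0.866, 0.751, 0.378, 0.141, 0.042 | 2.178 |

The ratio $\Gamma(\frac12+\alpha)/\Gamma(1+\alpha)$ is proportional to a Beta integral, so it is log-convex in $\alpha$. At $\alpha=0$ it has value $\sqrt\pi$ and logarithmic derivative $-2\ln2$. Thus $\Gamma(0.575)/\Gamma(1.075)\ge\sqrt\pi\,2^{-0.15}>1.59$. Since $2.336\times1.59+2.178>5.89$, we have $F(0)>0$.

We apply $\mu(1.26)\ge0.7$ to $h(s/z)/\sqrt z$ with $z=1.05$, and find

$$
J\ge z^2\left[0.7-(z-1.26)^2-z^2\kappa\right]\ge0.723-1.216\,\kappa .
$$

At $\kappa=1/3$ and $\kappa=0.43$, this line exceeds $0.3176$ and $0.2001$ respectively. At the same points the convex function $1/[4\kappa(1+\kappa)^3]$ is below $0.3165$ and $0.1989$. The line therefore lies above the function on the whole interval, so $\Phi>1$ there.

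**(iii) $\kappa<1/3$.** Suppose that $\inf\Phi<1$. We show that a minimizer exists and then derive a contradiction.

Let $g(s)=-s$ for $s\le1/2$ and $g(s)=s-1$ otherwise. Since $g(0)=0$ and $|g|\le|s-1|$, the Schwarz and Chebyshev inequalities give

$$
y\ge-2\int ghh'=\int g'h^2=1-2\int_0^{1/2}h^2\ge1-8\kappa .
$$

Along a minimizing sequence, $\kappa$ is therefore eventually bounded away from zero, and it is below $1/3$ by (i) and (ii). Hence $J$ is bounded, and a subsequence converges weakly in $H^1$ and locally uniformly. The bounded second moment preserves the normalization and the mean, while $J$ and $\kappa$ cannot increase in the limit. Since $\Phi$ increases with both, the limit $h$ is a minimizer, and it has $\kappa<1/3$.

In terms of the moments $m_i=\int s^ih^2ds$, we can write

$$
\Phi=4J\,(m_0m_2-m_1^2)\,m_2^3/m_1^6 .
$$

This expression is invariant under multiplication and dilation of $h$, so $h$ minimizes it without constraints. The Euler–Lagrange equation is $h''=qh$ with $h'(0)=0$, where

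$$
q(s)=J\left[\frac{1+\kappa-2s+s^2}{\kappa}+\frac{3s^2}{1+\kappa}-6s\right].
$$

Because $q$ grows quadratically, $h$ and $h'$ decay rapidly. Integrating $[(h')^2-qh^2]'=-q'h^2$ gives $q(0)\,b=-\int q'h^2=6J\kappa/(1+\kappa)$. Therefore

$$
b=6\tau^2,\qquad\tau=\frac{\kappa}{1+\kappa}<\frac14 .
$$

We insert this in Eqn. (A1), using $\kappa\ge\tau$ and $(1+\kappa)^{-1}=1-\tau$, to obtain

$$
y^2-(1+\kappa)^{-3}\ \ge\ \tau\left(3-15\tau+\tau^2+36\tau^3+36\tau^4\right).
$$

The polynomial in parentheses decreases on $[0,1/4]$ and equals $1/64$ at $\tau=1/4$. The minimizer thus has $\Phi>1$, a contradiction. This completes the proof of Eqn. (15).
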